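\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\arraystretch}{1.35}

\begin{document}

\title[EQUIVALENCE CLASSES IN THE FIRST CASE OF DEGENERATION]
{EQUIVALENCE CLASSES OF THE SECOND ORDER ODEs IN THE FIRST CASE OF INTERMEDIATE DEGENERATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\begin{quote}
\noindent{\bf Abstract.}
We classify, up to local point transformations, all equations
$y''=P+3Qy'+3Ry'^2+Sy'^3$ in the first case of intermediate degeneration.
Each has a normal form with free functional parameters, unique up to
$x\mapsto -x$. Kartak's classification assumed that the Cartan invariant $I_1$
is constant and that $I_2=0$; both assumptions are removed.
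For constant $I_1$ and arbitrary $I_2$ we also give, at generic points,
canonical forms that are reached by at most two quadratures, and explicit
equivalence criteria. For $I_2=0$ these complete and correct the earlier lists.
The examples include two Painlev\'e--Gambier equations.
\end{quote}}

\section{Introduction}

The class of equations
\begin{equation}\label{eq}
y''=P(x,y)+3Q(x,y)y'+3R(x,y)y'^2+S(x,y)y'^3
\end{equation}
is closed under the point transformations
\begin{equation}\label{zam}
\tilde x=\tilde x(x,y),\qquad \tilde y=\tilde y(x,y).
\end{equation}
Two equations related by (\ref{zam}) are called {\it equivalent}.
In this paper all functions are real and $C^\infty$. Every equation is considered
near a marked point, and equivalences send marked point to marked point.
The sign $\ne$ refers to this point and the sign $\equiv$ to a neighbourhood of it.

The invariants of (\ref{eq}) were first studied by Liouville \cite{Liouville},
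Tresse \cite{Tresse} and Cartan \cite{Cartan}. Sharipov \cite{Sh1,Sh2} divided the
equations into nine cases. Bagderina \cite{Bag1} gave another division, and the two
are compared in \cite{Sh3}. The largest degenerate case is {\it the first case of
intermediate degeneration}, for which \cite{Sh1,Sh2} provide a sequence of invariants
$I_1,I_2,I_3,\dots$. Equivalence criteria based on differential invariants are also
given in \cite{Morozov,MV} and, for $y''=P(x,y)$, in \cite{BM}.

Such criteria compare two given equations. Listing the equivalence classes is a
further problem, and in the first case we know of lists only for subclasses.
The closest work is that of Kartak \cite{K1}, who treated $I_1=const$, $I_2=0$.
She found four Types of equations and divided them into 26 subcases.
In \cite{K2} she treated the equations with $I_1,I_2,I_3$ all constant.
Equations with symmetries are classified in \cite{Bag2}.
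There are also normal forms for the whole class $y''=f(x,y,y')$, see \cite{KZ,OS},
but the conditions of degeneration are differential constraints on their coefficients.

We obtain the following results.
\begin{enumerate}
\item Theorem \ref{tN} lists all equivalence classes of the first case, at every
point and with no condition on $I_1$ or $I_2$.
\item Theorems \ref{tF}--\ref{tA} make the classification effective for $I_1=const$
and arbitrary $I_2$, at the points of an open dense set. These equations depend on
three functions of one variable, while those of \cite{K1} depend on two.
\item Theorem \ref{tA} replaces the lists of \cite{K1}. Section \ref{corr} shows that
those lists omit some equations and misplace others.
\end{enumerate}

\section{Computation of invariants}

\subsection{Geometric objects}
Let $T$ be the Jacobi matrix of (\ref{zam}). A {\it pseudoinvariant of weight $j$}
satisfies $J=(\det T)^j\tilde J$. Pseudotensors carry the same extra factor.
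Appendix A defines the quantities $A,B,F,N,\Omega,M$ and
$\varphi=\varphi_1dx+\varphi_2dy$. We use these facts from
\cite{Sh1} and \cite[\S\S1, 2, 4]{Sh2}.
\begin{enumerate}
\item The form $A\,dx+B\,dy$ has weight 1, the field $\alpha=B\partial_x-A\partial_y$
has weight 2, and $F^5$ has weight 5.
\item If $\alpha\ne0$ and $F\equiv0$, then $\varphi=\tilde\varphi-d\ln|\det T|$, and
$N,\Omega,M$ are pseudoinvariants of weights $2,1,4$. Moreover, the solutions of
(\ref{eq}) are the geodesics of an affine connection $\nabla$ associated with the equation.
\end{enumerate}

\subsection{Invariants}
Let $\alpha\ne0$, $F\equiv0$, $N\ne0$. By these facts the functions
$$I_1=M/N^2,\qquad I_2=\Omega^2/N,$$
the sign of $N$, and the following vector field and 1-forms are invariant:
\begin{equation}\label{obj}
U=-\frac{\alpha}{3N},\qquad \theta=d\ln|N|+2\varphi,\qquad
\varpi=\frac{\Omega\,(A\,dx+B\,dy)}{3N}.
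\end{equation}
For a vector field $v=v_1\partial_x+v_2\partial_y$ transversal to $\alpha$ put
\begin{equation}\label{K}
\begin{gathered}
\kappa(v)=Pv_1^3+3Qv_1^2v_2+3Rv_1v_2^2+Sv_2^3+v_2\,v(v_1)-v_1\,v(v_2),\\
K(v)=\frac{9N^2\kappa(v)}{(Av_1+Bv_2)^3}.
\end{gathered}
\end{equation}
Since $\kappa(v)=-\det(v,\nabla_vv)$ has weight $-1$, the function $K(v)$ has weight
$4-1-3=0$. It depends only on the direction of $v$, because $\kappa(gv)=g^3\kappa(v)$
for any function $g$. Sharipov obtains $I_3$ by applying $\kappa$ to one particular
direction. We apply it to other directions.

\section{The main problem}

We want to list the equivalence classes of the equations with
\begin{equation}\label{cond}
\alpha\ne0,\qquad F\equiv0,\qquad M\ne0.
\end{equation}
These conditions define the first case of intermediate degeneration.
When $I_1$ is constant we also want to compute the class from $P,Q,R,S$.

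For $\Omega\equiv0$ the equation reduces to $y''=P(x,y)$, see \cite{BB}, and \cite{K1}
starts from this form. For $\Omega\ne0$ it is not available, and we use the following
elementary substitute. The idea of straightening $\alpha$ is taken from \cite{Sh1}.

\begin{lemma}\label{lL}
An equation (\ref{eq}) satisfies $\alpha\ne0$, $F\equiv0$ if and only if it is equivalent to
\begin{equation}\label{L}
y''=\Phi(x,y)+3(\omega y+q)y'+(\omega'-3\omega q)y^2-\omega^2y^3,\qquad \Phi_{yy}\ne0,
\end{equation}
where $\omega=\omega(x)$, $q=q(x)$. For this equation $A=\Phi_{yy}$ and $B=0$.
The transformations that keep the form (\ref{L}) are
\begin{equation}\label{tr}
dx=m(x)\,d\tilde x,\qquad y=p(x)\tilde y+h(x),\qquad mp\ne0,
\end{equation}
and they act by the rules
\begin{equation}\label{rule}
\tilde A=m^2pA,\qquad \tilde\omega=mp\,\omega,\qquad
\tilde q=m\Big(q+\omega h+\frac13\frac{d}{dx}\ln\frac{|m|}{p^2}\Big).
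\end{equation}
\end{lemma}

{\bf Proof.}
Choose coordinates in which $\alpha$ is parallel to $\partial_y$. Then $B\equiv0$,
$A\ne0$ and $F^5=SA^3$, so $S\equiv0$. Replace $y$ by a solution $\eta(x,y)$ of
$\eta_{yy}+3R\eta_y=0$ with $\eta_y\ne0$. This removes the term with $y'^2$ and keeps
$B\equiv S\equiv0$. Now $B=Q_{yy}$, whence $Q=\omega y+q$ and
$$A=P_{yy}-2\omega'+6\omega(\omega y+q).$$
This gives (\ref{L}) with $\Phi_{yy}=A$. Conversely, (\ref{L}) has $B\equiv S\equiv0$,
and hence $F\equiv0$.

A transformation between two forms (\ref{L}) preserves the direction of $\alpha$, so
$x=x(\tilde x)$. It creates no term with $\tilde y'^2$ exactly when $y$ is affine in
$\tilde y$. This is (\ref{tr}). For the coefficient of $\tilde y'$ substitution gives
$3\tilde Q=m\big(3Q+(\ln|m/p^2|)_x\big)$, which is the last two rules.
The first rule follows from $\det T=1/(mp)$. \qed

\medskip
For equation (\ref{L}) the formulas of Appendix A give
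\begin{equation}\label{val}
\varphi=\tfrac35(Q\,dx-d\ln|A|),\quad N=\tfrac13A_y,\quad \Omega=\omega,\quad
M=\tfrac25A_y^2-\tfrac13AA_{yy}.
\end{equation}
If $N\ne0$, put $\rho=A/A_y$. Then $I_1=\frac{18}5-3AA_{yy}/A_y^2$, $I_2=3\omega^2/A_y$, and
\begin{gather}
\tilde\rho=\rho/p,\qquad \rho_y=\tfrac13I_1-\tfrac15,\label{rho}\\
U=\rho\,\partial_y,\qquad \varpi=\omega\rho\,dx,\qquad
K(\partial_x)=\frac{P}{\rho^2A},\label{val2}\\
\theta=d\ln|A_y|-\tfrac65\,d\ln|A|+\tfrac65(\omega y+q)\,dx,\qquad
\theta(\partial_y)=-\frac{I_1}{3\rho}.\label{theta}
\end{gather}

\section{Normal form of equations}

\begin{theorem}\label{tN}
Let equation (\ref{eq}) satisfy (\ref{cond}). There are coordinates centred at the
marked point in which it has the form (\ref{L}) with the following data.
\begin{enumerate}
\item[(a)] If $N\ne0$, then $q\equiv0$ and, with $\eps_0=\sgn N$,
$$\Phi=s(x)+t(x)y+\eps_0\Big(\frac{y^2}2+\frac{y^3}6\Big)+y^4G(x,y),\qquad
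G(0,0)\ne\frac{\eps_0}{20}.$$
\item[(b)] If $N$ vanishes at the marked point, then, with $\eps_0=-\sgn M$,
$$\Phi=s(x)+t(x)y+\frac{y^2}2+\eps_0\frac{y^4}{12}+y^5G(x,y).$$
\end{enumerate}
These coordinates are unique up to $x\mapsto-x$. Every equation of the form (a) or (b)
satisfies (\ref{cond}). Thus the equivalence classes correspond bijectively to the data
$(\eps_0,G,\omega,t,s)$ in (a) and $(\eps_0,G,\omega,q,t,s)$ in (b), taken modulo
$$(G,\omega,q,t,s)\mapsto\big(G(-x,y),\,-\omega(-x),\,-q(-x),\,t(-x),\,s(-x)\big).$$
\end{theorem}

{\bf Proof.} We start from the form (\ref{L}).

(a) By (\ref{theta}), $\theta(\partial_y)\ne0$. So the integral curve $\mathcal L$ of
$\theta=0$ through the marked point is a graph $y=h(x)$. Apply (\ref{tr}) with this $h$
and with $p=\rho$, $m=|\rho A|^{-1/2}$ evaluated on $\mathcal L$.
In the new coordinates $\mathcal L$ is the line $y=0$, and by (\ref{rule}), (\ref{rho})
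\begin{equation}\label{na}
A(x,0)=A_y(x,0)=\eps_0.
\end{equation}
The restriction of (\ref{theta}) to $y=0$ is now $\frac65q\,dx$, so $q\equiv0$.
Taylor's formula and $\Phi_{yy}=A$ give the stated $\Phi$. At the origin
$M=\frac25-8\eps_0G$, so $M\ne0$ is the stated inequality.

Conversely, every equation of the form (a) satisfies (\ref{na}), and $\theta$ vanishes
along $y=0$. Hence this line is the invariantly defined curve $\mathcal L$.
A transformation between two such forms therefore has $h=0$.
Then (\ref{rho}) gives $p=1$, and (\ref{rule}) gives $m^2=1$.

(b) At the marked point $M=-AA_{yy}/3\ne0$. So the invariantly defined set
$\mathcal L=\{N=0\}$ is a graph $y=h(x)$. Apply (\ref{tr}) with this $h$ and with
$p=\sgn A\cdot|2A/A_{yy}|^{1/2}$, $m=(pA)^{-1/2}$ evaluated on $\mathcal L$. We get
$$A(x,0)=1,\qquad A_y(x,0)=0,\qquad A_{yy}(x,0)=2\eps_0,$$
which is equivalent to the stated form of $\Phi$. Conversely, this form has
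$M=-2\eps_0/3$ at the origin and $\mathcal L=\{y=0\}$. A transformation between two
such forms has $h=0$, $p^2=1$ and $m^2p=1$, that is, $p=1$ and $m=\pm1$. \qed

\begin{corollary}
In case (a) the invariant $I_1$ is constant if and only if
$\Phi_{yy}=\eps_0(1+ky)^{1/k}$ for a constant $k$, read as $\eps_0e^y$ for $k=0$.
Then $I_1=3k+\frac35$. Hence the classes with a given constant $I_1\ne0$ correspond
bijectively to the data $(\eps_0,\omega,t,s)$ modulo the reflection.
\end{corollary}

{\bf Proof.} By (\ref{rho}) and (\ref{na}), $I_1$ is constant exactly when
$A/A_y=1+ky$. \qed

\section{Four Types of equations}

To reach the form of Theorem \ref{tN} one has to solve differential equations.
For constant $I_1$ this can be avoided. From now on we assume
\begin{equation}\label{cond2}
\alpha\ne0,\qquad F\equiv0,\qquad N\ne0,\qquad I_1\equiv const.
\end{equation}
We keep the four Types of \cite{K1}, although $I_2$ is now arbitrary.
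For $I_1\ne\frac35$ define $C$ by $I_1=3(C+5)/(5C)$. Thus $C=1$ means $I_1=\frac{18}5$,
and $C=-5$ means $I_1=0$. Table 1 fixes the notation. In Types II--IV we take $y>0$.

\begin{center}
Table 1. The four Types.\\[2pt]
\begin{tabular}{cccccccc}\hline
Type & $I_1$ & $C$ & $f(y)$ & $\rho_0(y)$ & $z$ & $\mu$ & $\nu$\\ \hline
I & $\frac35$ & -- & $e^y$ & $1$ & $y$ & $1$ & $1$\\
II & $-\frac9{10}$ & $-2$ & $-\ln y$ & $y/C$ & $\ln y$ & $C$ & $C+1$\\
III & $-\frac{12}5$ & $-1$ & $y(\ln y-1)$ & $y/C$ & $\ln y$ & $C$ & $C+1$\\
IV & other & $\ne0,-1,-2$ & $\frac{y^{C+2}}{(C+1)(C+2)}$ & $y/C$ & $\ln y$ & $C$ & $C+1$\\ \hline
\end{tabular}
\end{center}

\begin{definition}
An equation satisfying (\ref{cond2}) is called {\rm rigid} if $I_2\ne0$ and
$I_1\ne\frac{18}5$. It is called {\rm affine} if $I_1=\frac{18}5$, or if $I_1\ne0$ and
$I_2\equiv0$.
\end{definition}

An equation with constant $I_1\ne0$ is rigid or affine at every point of an open dense set.
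The value $I_1=0$ lies outside (\ref{cond}) and is treated in \cite{Sh1,Sh2}.
We allow it for rigid equations because the proofs are the same.

\begin{theorem}\label{tF}
Put $\eps=\sgn(\mu N)$.
\begin{enumerate}
\item A rigid equation is equivalent to
\begin{equation}\label{rigid}
y''+3yy'+y^3=\eps f(y)+r(x)(y'+y^2)+t(x)y+s(x).
\end{equation}
The transformations that keep this form are $x=\tilde x+x_0$, $y=\tilde y$.
\item An affine equation is equivalent to
\begin{equation}\label{affine}
y''=\eps f(y)+3\omega yy'+\omega'y^2-\omega^2y^3+t(x)y+s(x),
\end{equation}
where $\omega=\omega(x)$, and $\omega\equiv0$ unless $C=1$. The transformations that keep
this form are
\begin{equation}\label{group}
x=\lambda\tilde x+x_0,\qquad z=\tilde z+z_0,\qquad \lambda^2e^{\nu z_0}=1,
\end{equation}
with constant $\lambda,x_0,z_0$.
\end{enumerate}
\end{theorem}

{\bf Proof.}
Take the form (\ref{L}). In Type I, (\ref{rho}) gives $\rho=\rho(x)$, and the choice
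$p=\rho$ makes $\rho=1$. This is preserved exactly when $p=1$. In the other Types
$\rho=(y-h(x))/C$. A shift of $y$, and a change of its sign if needed, make $\rho=y/C$
with $y>0$. This is preserved exactly when $h=0$ and $p>0$.

In all Types we now have $\rho=\rho_0(y)$, so $A=a(x)f''(y)$ with $\sgn a=\eps$.
The remaining transformations are $dx=m\,d\tilde x$, $z=\tilde z+g(x)$, where $p=1$ in
Type I and $p=e^g$ otherwise. By (\ref{rule}),
$$\tilde a=m^2e^{\nu g}a.$$
Once $a=\eps$, we have $\Phi=\eps f+ty+s$.

(1) The condition $\tilde\omega=-1$ means $m=-1/(p\omega)$. Then
$\tilde a=a\omega^{-2}e^{g}$ in Type I and $\tilde a=a\omega^{-2}e^{(C-1)g}$ otherwise.
As $C\ne1$, exactly one $g$ gives $\tilde a=\eps$. This is (\ref{rigid}) with $r=3q$.
If $a=\eps$ and $\omega=-1$ from the start, then $g=0$ and $m=1$.

(2) Here $\omega h\equiv0$, since $\omega\equiv0$ in Type I and $h=0$ otherwise.
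So $\tilde q=0$ means $m=m_0p^2E$, where $E=\exp(-3\int q\,dx)$ and $m_0$ is a nonzero
constant. Then $\tilde a=m_0^2E^2ae^{g}$ in Type I and $\tilde a=m_0^2E^2ae^{(C+5)g}$
otherwise. As $C\ne-5$, for each $m_0$ exactly one $g$ gives $\tilde a=\eps$.
This is (\ref{affine}). If $a=\eps$ and $q=0$ from the start, the solutions are the
constants $g,m$ with $m^2e^{\nu g}=1$, which is (\ref{group}). \qed

\section{Rigid equations}

For a rigid equation in arbitrary coordinates put
$$Y=-\ln|I_2/3|\ \text{ (Type I)},\qquad Y=|CI_2/3|^{1/(1-C)}\ \text{ (Types II--IV)}.$$
Define the vector field $D$ by $DY=0$, $\varpi(D)=-\rho_0(Y)$, and put
\begin{equation}\label{rts}
\begin{gathered}
r=3Y+\tfrac52\theta(D),\qquad
\Psi=\eps\rho_0(Y)^2f''(Y)K(D)-\eps f(Y)-rY^2+Y^3,\\
t=U\Psi/\rho_0(Y),\qquad s=\Psi-tY,\qquad X=-\int\frac{\varpi}{\rho_0(Y)}.
\end{gathered}
\end{equation}
The integral is taken from the marked point. The proof below shows that $D$ exists
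and that the integrand is closed.

\begin{theorem}\label{tR}
Let equation (\ref{eq}) be rigid.
\begin{enumerate}
\item In the coordinates $(X,Y)$ it has the form (\ref{rigid}), with the coefficients
$r,t,s$ given by (\ref{rts}). Every triple of functions occurs.
\item Two rigid equations are equivalent if and only if they have the same $I_1$ and $\eps$,
the same value of $Y$ at the marked points, and the same triple $\tau=(r,t,s)$ as a
function of $X$.
\item The algebra of point symmetries is one-dimensional if $\tau$ is constant, and
trivial otherwise.
\end{enumerate}
\end{theorem}

{\bf Proof.}
All the definitions are invariant, so we may evaluate them for (\ref{rigid}).
There $\omega=-1$, $A=\eps f''(y)$ and $I_2=3\eps/f'''(y)$. In particular, (\ref{rigid})
with $C\ne1$ is rigid for any $r,t,s$, and $Y=y$. By (\ref{val2}), $\varpi=-\rho_0\,dx$,
so $dX=dx$ and $D=\partial_x$. By (\ref{theta}), $\theta(D)=\frac65(-y+r/3)$, which is the
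formula for $r$. By (\ref{val2}),
$$\eps\rho_0^2f''K(D)=P=\eps f+ry^2-y^3+ty+s.$$
Hence $\Psi=ty+s$ and $U\Psi=\rho_0t$. This proves (1). By Theorem \ref{tF} the only
transformations between forms (\ref{rigid}) are translations of $x$, which gives (2)
and (3). \qed

\medskip
The standard comparison of curves by their signatures removes the last quadrature.

\begin{lemma}\label{lS}
Suppose that a component $\tau_j$ of $\tau$ has $D\tau_j\ne0$. Then
$\tau(X)\equiv\tilde\tau(X)$ if and only if $\tau_j=\tilde\tau_j$ at the marked points and
$(\tau,D\tau_j)$ is the same function of $\tau_j$ for both equations.
If the equations are equivalent, the transformation is found by solving
$\tilde\tau_j=\tau_j$, $\tilde Y=Y$.
\end{lemma}

{\bf Proof.}
On functions of $X$ we have $D=d/dX$, so the conditions are necessary. If they hold,
$\tau_j$ and $\tilde\tau_j$ solve the same autonomous first order equation with the same
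initial value. So they coincide, and then the other components coincide too.
Finally, $(\tau_j,Y)$ are local coordinates. \qed

\section{Affine equations}

For an affine equation in arbitrary coordinates put
$$\zeta=\frac{3}{\mu I_1}\Big(\frac65\varpi-\theta\Big),\qquad
\sigma=\Big|\frac{\mu}{3N}\Big|^{1/2}(A\,dx+B\,dy),\qquad Z=\mu U.$$
Here $\zeta$ and $Z$ are invariant, and $\sigma$ is invariant up to sign.
Define $V$, also up to sign, by $\zeta(V)=0$, $\sigma(V)=\pm1$, and put
$$w=\varpi(V),\qquad W=\eps\mu^{-2}K(V)-Vw+w^2.$$

\begin{lemma}\label{lA}
Coordinates in which an affine equation has the form (\ref{affine}) are given by two
quadratures, $z=\int\zeta$ and $x=\pm\int e^{-\nu z/2}\sigma$. For the appropriate sign of $x$,
$$Z=\partial_z,\qquad V=e^{-\nu z/2}\partial_x,\qquad w=\omega.$$
Moreover, $W=(\eps f+ty+s)e^{-y}$ in Type I and $W=(\eps f+ty+s)y^{-C-2}$ otherwise.
\end{lemma}

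{\bf Proof.}
We evaluate the definitions for (\ref{affine}). Either $\omega\equiv0$ or $\rho_0=y$, so
$\varpi=\omega y\,dx$. By (\ref{theta}), $\theta=\frac65\varpi-I_1\,dy/(3\rho_0)$.
Hence $\zeta=dy/(\mu\rho_0)=dz$. From $A=\eps f''$ and $3N=\eps f'''$ we get
$\sigma=\eps e^{\nu z/2}dx$. The constants of integration and the sign of $x$ are exactly
the freedom (\ref{group}). The formulas for $Z,V,w$ follow.

By (\ref{val2}), $\eps\mu^{-2}K(V)$ equals $Pe^{-y}$ in Type I and $Py^{-C-2}$ otherwise.
For $C=1$ the terms $\omega'y^2-\omega^2y^3$ of $P$ contribute
$\omega'/y-\omega^2=Vw-w^2$, which is subtracted in $W$. \qed

\medskip
Table 2 defines two more invariants. In each entry the second expression is the value for
(\ref{affine}), obtained by substituting $W$ from Lemma \ref{lA}.

\begin{center}\small
Table 2. The invariants $J_1$ and $J_2$.\\[2pt]
\begin{tabular}{cll}\hline
Type & $J_1$ & $J_2$\\ \hline
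I & $W+ZW-\eps=te^{-y}$ & $W-\eps=(ty+s)e^{-y}$\\
II & $ZW+\eps=ty$ & $W-J_1=s-\eps\ln y$\\
III & $W+ZW=t+\eps\ln y$ & $\eps-ZW=s/y$\\
IV & $(C+2)W+ZW-\frac{\eps}{C+1}=\frac{t}{y^{C+1}}$ &
$\frac{\eps}{C+2}-(C+1)W-ZW=\frac{s}{y^{C+2}}$\\ \hline
\end{tabular}
\end{center}

\begin{definition}
An affine equation is called {\rm homogeneous} if it has Type I or IV and
$J_1\equiv J_2\equiv Vw\equiv0$.
\end{definition}

At every point of an open dense set an affine equation is homogeneous or belongs to exactly
one row of Table 3. The row defines invariants $Y$ and $c$. In Types I and IV let $\delta$
be the sign of the quantity under the logarithm; otherwise put $\delta=1$.
For $\omega\equiv0$ the invariant $c$, and $J_1,J_2$ in Type IV, are essentially those of \cite{K1}.

\begin{center}\small
Table 3. Non-homogeneous affine equations.\\[2pt]
\begin{tabular}{clcccc}\hline
Row & Condition & $Y$ & $c$ & $t$ & $s$\\ \hline
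Ia & $J_1\ne0$ & $-\ln|J_1|$ & $J_2/J_1-Y$ & $\delta e^{-\ell}$ & $\delta(c+\ell)e^{-\ell}$\\
Ib & $J_1\equiv0,\ J_2\ne0$ & $-\ln|J_2|$ & $0$ & $0$ & $\delta e^{-\ell}$\\
II & none & $-\eps J_2$ & $J_1e^{-Y}$ & $ce^{\ell}$ & $-\eps\ell$\\
III & none & $\eps J_1$ & $J_2e^{Y}$ & $\eps\ell$ & $ce^{-\ell}$\\
IVa & $J_1\ne0$ & $-\frac{\ln|J_1|}{C+1}$ & $J_2e^{(C+2)Y}$ &
$\delta e^{-(C+1)\ell}$ & $ce^{-(C+2)\ell}$\\
IVb & $J_1\equiv0,\ J_2\ne0$ & $-\frac{\ln|J_2|}{C+2}$ & $0$ & $0$ & $\delta e^{-(C+2)\ell}$\\
IVc & $J_1\equiv J_2\equiv0,\ Vw\ne0$ & $-\ln|Vw|$ & $0$ & $0$ & $0$\\ \hline
\end{tabular}
\end{center}

Put $D=e^{\nu Y/2}V$ and $b=DY$. Let $X$ be the function that vanishes at the marked point
and satisfies $DX=1$, $ZX=0$; the proof below shows that it exists. Changing the sign of $V$
changes the signs of $X,w,b$ and leaves $Y,c,\delta$ unchanged.

\begin{theorem}\label{tA}
Let equation (\ref{eq}) be affine.
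\begin{enumerate}
\item If it is homogeneous, it is equivalent to $y''=\eps f(y)+3wyy'-w^2y^3$ with constant
$w$. Its class is determined by $I_1,\eps,|w|$, and its symmetry algebra is two-dimensional.
\item If it belongs to a row of Table 3, then $\tau=(w,b,c)$ is a function of $X$.
The equation is equivalent to (\ref{affine}) with $\omega=w$ and with $t,s$ taken from
the table, where
\begin{equation}\label{rec}
\ell=\int_0^Xb\,dX,\qquad x=\int_0^Xe^{\nu\ell/2}dX,\qquad z=Y-\ell.
\end{equation}
The only restrictions on $\tau$ are these: $w\equiv0$ unless $C=1$; $c\equiv0$ in rows
Ib, IVb, IVc; and $dw/dX=\delta$ in row IVc.
\item Two equations from Table 3 are equivalent if and only if they have the same
$I_1,\eps$, row and $\delta$, the same value of $Y$ at the marked points, and, for some choice
of the signs of $V$, the same function $\tau(X)$. Lemma \ref{lS} applies to this condition.
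\item For an equation from Table 3 the symmetry algebra is one-dimensional if $\tau$ is
constant, and trivial otherwise.
\end{enumerate}
\end{theorem}

Apart from the real signs, item (1) is known from \cite[Theorems 2--4]{K2}.

\medskip
{\bf Proof.} We use the coordinates of Lemma \ref{lA}.

(1) By Table 2, $t\equiv s\equiv0$, and $\omega$ is constant. The transformations
(\ref{group}) with $\lambda>0$ preserve this equation and act transitively.
Those with $\lambda<0$ change the sign of $\omega$. By Theorem \ref{tF} there are no others.

(2) Substitute Table 2, and $Vw=\omega'/y$ for row IVc, into Table 3.
In each row $Y=z+\ell(x)$, where, in the order of the rows,
$$\ell=-\ln|t|,\ \ -\ln|s|,\ \ -\eps s,\ \ \eps t,\ \ -\frac{\ln|t|}{C+1},\ \
-\frac{\ln|s|}{C+2},\ \ -\ln|\omega'|.$$
In rows Ia, II, III, IVa we find respectively
$$c=s/t-\ell,\qquad te^{-\ell},\qquad se^{\ell},\qquad se^{(C+2)\ell}.$$
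Solving these relations for $t$ and $s$ gives the last two columns of Table 3.

Next, $D=e^{\nu\ell/2}\partial_x$. Hence $dX=e^{-\nu\ell/2}dx$, $b=d\ell/dX$, and $\tau$
depends on $X$ only. A transformation (\ref{group}) with $\lambda>0$ makes $x=\ell=0$ at the
marked point, and this gives (\ref{rec}). In row IVc we have $\nu=2$ and
$\omega'=\delta e^{-\ell}$, that is, $dw/dX=\delta$.
Conversely, take any $\tau$ that obeys the listed restrictions and define an equation by
(\ref{rec}) and the table. The same computation shows that its triple is $\tau$.

(3) The conditions are necessary because the data are invariant up to the sign of $V$.
By (2), these data determine the equation written in the coordinates $(X,Y)$.
So if they agree, $\tilde X=X$, $\tilde Y=Y$ is an equivalence.

(4) The flow of a symmetry preserves $V$ by continuity, and hence preserves $Y$, $dX$ and
$\tau$. In the coordinates $(X,Y)$ the symmetry is therefore a constant multiple of
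$\partial_X$, and it is zero unless $\tau$ is constant. If $\tau$ is constant, translations
of $X$ are symmetries by (3). \qed

\section{Examples}

\subsection{A perturbation of the modified Emden equation}
Consider
\begin{equation}\label{em}
y''+3yy'+y^3=a(x)y^n,\qquad y>0,\quad a\ne0,\quad n\ne0,1,2,3.
\end{equation}
This is (\ref{L}) with $\omega=-1$, $q=0$. It is rigid of Type IV with $C=n-2$.
The substitution $y=u_x/u$ turns it into $u_{xxx}=a\,u^{1-n}u_x^n$. Put
$dx=m\,d\tilde x$ and $y=\tilde y/m$, where $m=|n(n-1)a|^{1/(n-3)}$.
With a dot for $d/d\tilde x$,
$$m^3u_{xxx}=\dddot u-3\frac{\dot m}{m}\ddot u+
\Big(3\frac{\dot m^2}{m^2}-\frac{\ddot m}{m}\Big)\dot u.$$
So $\tilde y=\dot u/u$ satisfies (\ref{rigid}) with
$$r=3\dot m/m=3\,dm/dx,\qquad t=\dot r/3-2r^2/9,\qquad s=0.$$
Every function $r$ arises from some $m$. By Theorem \ref{tR}, a rigid equation is equivalent
to an equation (\ref{em}) if and only if
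$$I_1=\frac{3(n+3)}{5(n-2)},\qquad s\equiv0,\qquad 9t\equiv3Dr-2r^2.$$
Equation (\ref{em}) has a nonzero infinitesimal symmetry exactly when $m$ is affine in $x$,
that is, when $a=\pm|c_1x+c_0|^{n-3}$.

\subsection{Two Painlev\'e--Gambier equations}
Equations V and X of Ince's list \cite[Ch.~14]{Ince} can be written, with $g=g(x)$, as
\begin{align}
y''&=-2yy'+gy'+g'y,\label{g5}\\
y''&=-yy'+y^3-12gy+12g',\qquad (g''-6g^2)''=0.\label{g10}
\end{align}
Both have $I_2\ne0$, so they lie outside \cite{K1}.

\begin{theorem}
Let equation (\ref{eq}) satisfy $\alpha\ne0$, $F\equiv0$, $N\ne0$.
It is equivalent to an equation (\ref{g5}) if and only if
$$I_1\equiv\tfrac{18}5,\qquad I_2\equiv\tfrac12,\qquad J_1\equiv0.$$
It is equivalent to an equation (\ref{g10}) if and only if
$$I_1\equiv\tfrac{18}5,\qquad I_2\equiv\tfrac1{20},\qquad VJ_1\equiv3wJ_2,\qquad
V^2\big(2V^2J_1+J_1^2\big)\equiv0.$$
\end{theorem}

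{\bf Proof.}
For (\ref{affine}) with $C=1$ we have $I_2=3\eps\omega^2$, $V=y^{-1}\partial_x$,
$J_1=t/y^2$ and $J_2=s/y^3$.

The first set of conditions says that $\eps=1$, $\omega^2=\frac16$, $t=0$.
The canonical form is then $y''=3\omega yy'+s(x)$, a rescaling of $y''+2yy'=s_1(x)$ with
arbitrary $s_1$. Replacing $y$ by $y+g/2$ takes (\ref{g5}) to
$y''+2yy'=(gg'-g'')/2$, and locally every $s_1$ has this form.

The second set says that $\eps=1$, $\omega^2=\frac1{60}$, $t'=3\omega s$ and
$(2t''+t^2)''=0$. For such $\omega$, replacing $y$ by $-3\omega y$ takes (\ref{g10}) to
(\ref{affine}) with $t=-12g$, $s=-4g'/\omega$, because $9\omega^2=\frac16-\omega^2$.
These are exactly the pairs with $t'=3\omega s$, and $2t''+t^2=-24(g''-6g^2)$. \qed

\subsection{Two equations with $I_2=0$}\label{corr}
The numbering of \cite{K1} below is that of its arXiv version.

The equation $y''=y(\ln y-1)+x^2y$ belongs to row III, with $c\equiv0$ and $b=2x$.
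Among the forms listed in \cite[Theorem 4]{K1} only III.1 and III.2 have $c\equiv0$, and for
both of them $b$ is constant. So this equation is missing from that list.

The equation $y''=y^3/6+y+x$ meets the conditions of case IV.10 of \cite[Theorem 5]{K1},
which assigns to it the form $y''=y^3/6+xy+mx+n$. But the first equation belongs to row IVa
with $b\equiv0$, while the second has $b\ne0$ wherever $J_1\ne0$. By Theorem \ref{tA} they
are not equivalent.

\appendix
\section{Explicit formulas for the pseudoinvariants}

The following formulas are from \cite{Sh2}:
\begin{align*}
A={}&P_{yy}-2Q_{xy}+R_{xx}+2PS_x+SP_x-3PR_y-3RP_y-3QR_x+6QQ_y,\\
B={}&S_{xx}-2R_{xy}+Q_{yy}-2SP_y-PS_y+3SQ_x+3QS_x+3RQ_y-6RR_x,\\
F^5={}&AB(A_y+B_x)-A^2B_y-B^2A_x-PB^3+3QAB^2-3RA^2B+SA^3.
\end{align*}
Let $\alpha\ne0$ and $F\equiv0$. After interchanging $x$ and $y$ if necessary, $A\ne0$. Then
\begin{align*}
\varphi_1&=-\frac{3(BP+A_x)}{5A}+\frac35Q,\\
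\varphi_2&=\frac{3B(BP+A_x)}{5A^2}-\frac{3(B_x+A_y+3BQ)}{5A}+\frac65R,\\
N&=\frac{A_y-4B_x}{3}+\frac{B(BP+A_x)}{A}-2QB+RA,\\
\Omega&=\frac53\big((\varphi_1)_y-(\varphi_2)_x\big),\qquad
M=B(N_x+2N\varphi_1)-A(N_y+2N\varphi_2).
\end{align*}

\end{document}
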